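\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\nC}{\mathbb{C}}\newcommand{\nR}{\mathbb{R}}\newcommand{\nZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}\newcommand{\cO}{\mathcal{O}}
\newcommand{\bH}{\mathbb{H}}\newcommand{\bJ}{\mathbb{J}}\newcommand{\bT}{\mathbf{T}}
\newcommand{\al}{\alpha}\newcommand{\la}{\lambda}\newcommand{\ov}{\overline}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rk}{rk}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Exa}[Th]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\begin{document}

\title{Cellularity of affine Hecke algebras}
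\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every type and for all parameters, which extended affine Hecke algebras over $\nC[q,q^{-1}]$ are affine cellular. They are exactly those for which no point of the dual torus has a centraliser of type $D_4$. In particular the algebras of types $\tilde B_n$, $\tilde F_4$, $\tilde G_2$ and the three-parameter algebra of type $\tilde C_n$ are affine cellular, while those of types $\tilde D_n$ and $\tilde E_n$ are not.
\end{abstract}

\maketitle

\section{Introduction}

A cellular algebra in the sense of Graham and Lehrer \cite{GL} carries a chain of ideals from which its simple modules can be read off. Koenig and Xi \cite{KX} extended this idea to algebras of infinite rank. In an affine cellular algebra each subquotient of the chain is a matrix algebra, with a twisted product, over a finitely generated commutative ring, and the simple modules are indexed by open subsets of the spectra of these rings. Their main example is the extended affine Hecke algebra of type $A$.

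\medskip

Much less is known in the other types. Guilhot and Miemietz \cite{GM} proved affine cellularity in rank two for generic parameters. Guilhot \cite{G} proved, in all types and for all positive parameters, that the ideal $\mathcal M_0$ attached to the lowest two-sided cell is an affine cell ideal; see also Xie \cite{Xie}. These proofs rest on explicit descriptions of Kazhdan--Lusztig cells, which are available in few cases. Parkinson \cite{Par} has recently treated the asymptotic algebra of the second lowest cell in type $\tilde B_n$ with equal parameters, and gives a survey of the known cases. To our knowledge, cellularity of the whole algebra has not been decided outside type $A$ in any rank above two.

\medskip

We work in the setting of \cite{G}. Let $W$ be an irreducible affine Weyl group with a positive weight function $L$. Let $W_e=P\rtimes W_0$ be the extended group, where $P$ is the lattice of $L$-weights. (In type $\tilde C_n$ we have $W_e=W$ if and only if $L(s_0)\neq L(s_n)$.) Let $\cH$ be the Hecke algebra of $W_e$ over $\cA=\nC[q,q^{-1}]$, and let $\flat$ be the anti-involution $T_w\mapsto T_{w^{-1}}$. We have two aims:
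\begin{enumerate}
\item to continue $\mathcal M_0$ to a cell chain of the whole of $\cH$ whenever this is possible; see Section \ref{sec-cell};
\item to exhibit the obstruction in all the other cases; see Section \ref{sec-D4}.
\end{enumerate}
The outcome is as follows.

\begin{Th}\label{main}
The algebra $\cH$ is affine cellular with respect to $\flat$ in the following cases:
\begin{itemize}
\item types $\tilde A_n$, $\tilde B_n$, $\tilde F_4$ and $\tilde G_2$, for every $L$;
\item type $\tilde C_n$, when $L(s_0)\neq L(s_n)$ or $n\leq 3$.
\end{itemize}
In the remaining cases, namely $\tilde D_n$ $(n\geq4)$, $\tilde E_6$, $\tilde E_7$, $\tilde E_8$, and $\tilde C_n$ $(n\geq 4)$ with $L(s_0)=L(s_n)$, it is not affine cellular with respect to any involution.
\end{Th}

The case $\tilde A_n$ is due to Koenig and Xi. In the other positive cases we construct a single chain over the ring of independent parameters (Theorem \ref{positive}). It therefore survives every specialisation, including roots of unity. The obstruction is detected at $q=1$, and we make no claim about other individual values of $q$ in the negative cases.

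\medskip

Kazhdan--Lusztig cells play no part in the proof. We realise the Hecke algebra as a corner of an algebra built from the chambers of a finite hyperplane arrangement, and we filter that algebra by the distance from a chamber to the origin. The layers are then identified by means of the known classification of tempered modules for generic parameters.

Several ingredients are adapted from earlier work. Describing a Hecke algebra by conditions on zeros and poles goes back to Ginzburg, Kapranov and Vasserot \cite{GKV}. Algebras of chambers appear in \cite{BLPW} and \cite{Web}. The use of nearest points imitates the Kempf--Hesselink stratification \cite{Hes}, and the cell modules are analogous to those of Kleshchev and Loubert for KLR algebras \cite{KL}. For fixed positive parameters, Solleveld \cite[\S 3.4]{Sol2} has filtered the Hecke algebra according to induction data.

\section{Affine Hecke algebras and geometric realisation}\label{sec-geom}

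\subsection{Root systems}
Let $R$ be a reduced irreducible root system of rank $n$ in a Euclidean space $E$, with a fixed positive system, Weyl group $W_0$ and weight lattice $P$. The lattice of $L$-weights of $(W,L)$ is of this form. The type of $R$ is $C_n$ for $\tilde B_n$, and also for $\tilde C_n$ with $L(s_0)\ne L(s_n)$. It is $B_n$ for $\tilde C_n$ with $L(s_0)=L(s_n)$, and it has the same letter as $W$ otherwise. We regard $A_1$ and $B_2$ as $C_1$ and $C_2$.

Let $\bT=\operatorname{Hom}(P,\nC^\times)$. For $t\in\bT$ put $R_t=\{\al\in R\mid e^\al(t)=1\}$. Since $P$ is the weight lattice, the stabiliser $W_t$ of $t$ is the Weyl group of $R_t$, by a theorem of Steinberg.

\begin{Lem}\label{types}
If $R$ has type $B_n$ or $D_n$ with $n\geq4$, or type $E_n$, then some $R_t$ has type $D_4$. Otherwise every component of every $R_t$ has type $A$, $B$, $C$, $F_4$ or $G_2$.
\end{Lem}
\begin{proof}
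In types $D$ and $E$, take a general point of the subtorus defined by a parabolic subsystem $D_4$. In type $B_n$, take $t$ general subject to $e^{\varepsilon_i}(t)=-1$ for $i\le 4$. By the theorem of Borel and de Siebenthal, the diagram of $R_t$ is a proper subdiagram of the extended diagram of $R$. This gives the second statement.
\end{proof}

\subsection{The generic Hecke algebra}
Let $v_\al$ be an indeterminate depending only on the length of $\al\in R$. If $R=C_n$ we add one more indeterminate $v_*$. Let $k$ be the ring of complex Laurent polynomials in these variables, let $S=k[P]$, and let $K$ be the field of fractions of $S$. Put
$$c_\al=\frac{1-v_\al^{-2}e^{-\al}}{1-e^{-\al}},\qquad\text{except that}\qquad
c_\al=\frac{(1-v_\al^{-1}v_*^{-1}e^{-\al/2})(1+v_\al^{-1}v_*e^{-\al/2})}{1-e^{-\al}}$$
for the long roots of $C_n$. By the Bernstein presentation \cite[\S3]{Lus}, the generic Hecke algebra $\cH_k$ is the subalgebra of $K\rtimes W_0$ generated by $S$ and the elements
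$$T_s=v_\al+v_\al c_{-\al}(s-1)\qquad(s=s_\al\text{ a simple reflection of }W_0).$$
It has $S$-basis $(T_w)_{w\in W_0}$, and it is finite over the central subring $S^{W_0}$. For dominant $x\in P$ we have $e^x=T_{p_x}$, where $p_x$ is the translation by $x$.

The algebra $\cH$ is obtained from $\cH_k$ by a base change $k\to\cA$ compatible with $\flat$. For $R=C_n$, the algebra $\cH_k$ is the three-parameter algebra of the Coxeter group $\tilde C_n$, and $v_*=1$ gives the extended algebra of type $\tilde B_n$.

We write the numerator of $c_\al$ as $\prod_{\psi\in\Psi_\al}f_\psi$, where $\Psi_\al$ has one or two elements and
$$f_\psi=1-\zeta_\psi u_\psi^{-1}e^{-\beta_\psi},\qquad \zeta_\psi=\pm1,\quad u_\psi\in\{v_\al^2,\ v_\al v_*^{\pm1}\},\quad \beta_\psi\in\{\al,\al/2\}.$$
The group $W_0$ acts on $\Psi=\bigsqcup_\al\Psi_\al$, and the $f_\psi$ are pairwise coprime.

Let $\cN=\{h\in K\rtimes W_0\mid h(S)\subset S\}=\End_{S^{W_0}}(S)$. It is generated by $S$ and the Demazure operators $D_s=(1-e^\al)^{-1}(s-1)$. It has an $S$-basis $(D_w)_{w\in W_0}$ with
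\begin{equation}\label{Dw}
D_w\in\prod_{\al>0,\ w^{-1}\al<0}(1-e^\al)^{-1}\,w+\sum_{w'<w}Kw';
\end{equation}
see \cite{KK,St}. Put $\delta=\prod_{\al>0}(1-e^{-\al})$. The formula $(aw)^\dagger=\delta w^{-1}a\,\delta^{-1}$ defines an anti-involution of $K\rtimes W_0$. It fixes $K$ pointwise and fixes each $D_s$, so it preserves $\cN$.

\subsection{The algebra of chambers}
Fix an \emph{injective} homomorphism $\tau$ from the group of monomials of $k$ to $\nR$ such that $\tau(u_\psi)>0$ for all $\psi$, and let $\Gamma$ be its image. Put
$$a_\psi(x)=(\beta_\psi,x)-\tau(u_\psi)\qquad(x\in E).$$
The \emph{walls} are the hyperplanes $\al^\perp$ and $\{a_\psi=0\}$. A point is \emph{general} if it lies on no wall. A \emph{chamber} is a connected component of the set of general dominant points. We write $C_\infty$ for the chamber containing the points deep inside the dominant cone. For general $x,z\in E$ put
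$$\Theta_x=\prod_{a_\psi(x)>0}f_\psi,\qquad
c(x,z)=\prod_{a_\psi(x)<0<a_\psi(z)}f_\psi\ \prod_{(\al,x)>0>(\al,z)}(1-e^\al)^{-1}.$$
Both expressions are $W_0$-equivariant. Moreover $c(x,z)=c(x,y)c(y,z)$ if no wall separates $y$ from both $x$ and $z$.

\begin{Def}
For general dominant points $x,y$, let
$$\bH(x,y)=\cN\cap\Theta_x^{-1}\cN\,\Theta_y=\{h\in\cN\mid h(\Theta_y^{-1}S)\subset\Theta_x^{-1}S\}.$$
This depends only on the chambers of $x$ and $y$. Let $\bH=\bigoplus_{C,C'}\bH(C,C')$, the sum being over pairs of chambers, with matrix multiplication. We write $1_C$ or $1_x$ for the idempotent of a chamber $C\ni x$, and $1_\infty$ for that of $C_\infty$.
\end{Def}

For $h\in\bH(x,y)$ put $\iota(h)=\Theta_y^{-1}h^\dagger\Theta_x\in\bH(y,x)$. This defines an anti-involution of $\bH$ which fixes every element of $S1_C$.

We call $h\in\bH(x,y)$ \emph{$w$-standard} if $h\in S^\times c(x,wy)\,w+\sum_{w'<w}Kw'$. The following rule is clear from the properties of $c$.
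\begin{itemize}
\item[$(\ast)$] If $h\in\bH(x,y)$ is $w$-standard, $h'\in\bH(y,z)$ is $w'$-standard, and no wall separates $wy$ from both $x$ and $ww'z$, then $hh'$ is $ww'$-standard.
\end{itemize}

\begin{Lem}\label{basis}
\begin{enumerate}
\item For each $w\in W_0$ there is a $w$-standard element in $\bH(x,y)$. Any choice of one such element for each $w$ is a basis of $\bH(x,y)$, both as a left and as a right $S$-module.
\item We have $1_\infty\bH1_\infty=\cH_k$, and $\iota(T_s)=T_s$ for all simple $s\in W_0$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) We prove existence by induction on the number of walls separating $x$ from $wy$. If there are none, then $w=1$ and we take $h=1$. Otherwise some facet of the chamber of $x$ lies on a separating wall.

If this wall is $\{a_\psi=0\}$, let $x'$ lie in the adjacent chamber. Then $c(x,x')\in\bH(x,x')$ is $1$-standard, and we multiply it by a $w$-standard element of $\bH(x',y)$. If the wall is $\al^\perp$, then $s=s_\al$ is simple and no other wall separates $x$ from $sx$. Hence $\Theta_x$ is $s$-invariant and $D_s\in\bH(x,x)$ is $s$-standard. We multiply it by an $sw$-standard element of $\bH(x,y)$.

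Now let $h=\sum b_ww\in\bH(x,y)$, and let $w$ be maximal with $b_w\neq0$. Apply \eqref{Dw} to $h$ and to $\Theta_xh\Theta_y^{-1}$. This shows that
$$b_w\prod_{\al>0,\ w^{-1}\al<0}(1-e^\al)\ \in\ S\cap\Theta_x^{-1}\Theta_{wy}S.$$
As the $f_\psi$ are pairwise coprime, $b_w\in S\,c(x,wy)$. We subtract a multiple of the $w$-standard element and continue downwards in the Bruhat order. Linear independence is clear.

(2) Let $\Theta=\Theta_x$ with $x\in C_\infty$, so that $\Theta/\delta=\prod_{\al>0}c_\al$. It follows that $\Theta^{-1}(c_{-\al}s)^\dagger\Theta=c_{-\al}s$ for simple $s=s_\al$. Hence $T_s=\Theta^{-1}T_s^\dagger\Theta$. Since $T_s\in\cN$, we get $T_s\in\bH(x,x)$ and $\iota(T_s)=T_s$. The element $T_s$ is $s$-standard, so $T_w$ is $w$-standard by $(\ast)$, and (1) applies.
\end{proof}

\section{A filtration by two-sided ideals}\label{sec-filt}

In this section $R$ is arbitrary. We filter $\bH$ and show that each layer is induced from a smaller algebra.

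\subsection{Nearest points}
For a chamber $C$, let $\la(C)$ be the point of $\ov C$ nearest to $0$. List the distinct points so obtained as $\la_1=0,\la_2,\dots,\la_r$, with non-decreasing norms. Put $1_j=\sum_{\la(C)=\la_j}1_C$, and let $\bJ_j$ be the two-sided ideal generated by $1_1,\dots,1_j$. These ideals are $\iota$-stable, with $\bJ_0=0$ and $\bJ_r=\bH$.

Fix $j$ and put $\la=\la_j$. Let $W_\la$ be the stabiliser of $\la$, a standard parabolic subgroup, and let $\Psi_\la=\{\psi\mid a_\psi(\la)=0\}$. A chamber is \emph{near} if its closure contains $\la$. A near chamber $C$ is \emph{unstable} if it contains a point $y$ with $(y-\la,\la)<0$. By convexity this is equivalent to $\la(C)\neq\la$, and it implies $1_C\in\bJ_{j-1}$. Put
$$\bH_\la(y,y')=\bH(y,y')\cap(K\rtimes W_\la),\qquad \bH_\la=\bigoplus_{C,C'\text{ near}}\bH_\la(C,C'),$$
and let $\cB=\cB_j$ be the quotient of $\bH_\la$ by the ideal generated by the idempotents of the unstable chambers. The ring $S^{W_\la}$ maps to the centre of $\cB$.

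The product of the factors of $\Theta_y$ with $\psi\notin\Psi_\la$ is $W_\la$-invariant, and it is the same for all near chambers. It can therefore be omitted from the definitions of $\bH_\la$ and of $\iota$ on $\bH_\la$. We define complex algebras $\ov\bH_\la$ and $\ov\cB$ in the same way, with $\nC[P]$ in place of $S$ and $\bar f_\psi=1-\zeta_\psi e^{-\beta_\psi}$ in place of $f_\psi$ for $\psi\in\Psi_\la$.

Using $\tau$, we identify $k$ with $\nC[\Gamma]$. This is a subring of the group algebra $\tilde k=\nC[\nR]$, whose basis we denote by $(\mathbf v^r)_{r\in\nR}$. A binomial $1\pm ue^x$, with $u$ a monomial of $k$, is called \emph{regular} if $\tau(u)\neq(x,\la)$. Examples are $f_\psi$ for $\psi\notin\Psi_\la$, and $1-e^x$ for $(x,\la)\ne0$.

\begin{Lem}\label{shift}
There is an isomorphism $\cB\otimes_k\tilde k\cong\ov\cB\otimes_\nC\tilde k$ compatible with $\iota$. If $(P,\la)\subset\Gamma$, it restricts to $\cB\cong\ov\cB\otimes_\nC k$. Regular binomials are not zero divisors in $\cB$.
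\end{Lem}
\begin{proof}
The automorphism $e^x\mapsto\mathbf v^{-(x,\la)}e^x$ of $\tilde k[P]$ commutes with $W_\la$, and it sends $f_\psi$ to $\bar f_\psi$ for $\psi\in\Psi_\la$. Since $\tilde k$ is free over $k$, this proves the first two statements. A regular binomial is sent to $1\pm\mathbf v^re^x$ with $r\neq0$. Looking at extreme powers of $\mathbf v$ shows that this is not a zero divisor.
\end{proof}

\subsection{The layers}
Let $x$ be general and dominant, and let $d$ run over the minimal representatives of $W_0/W_\la$. Put $y_d=\la+\epsilon(d^{-1}x-\la)$ with $\epsilon>0$ small. This point lies in a near chamber, because $d^{-1}x$ is dominant for $W_\la$. Choose a $d$-standard element $g_d\in\bH(x,y_d)$.

No wall through $d\la$ separates $x$ from $dy_d$. On the other hand, for $y$ in a near chamber and $u\in W_\la$, every wall separating $dy_d$ from $duy$ passes through $d\la$. By $(\ast)$ and Lemma \ref{basis},
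\begin{equation}\label{mackey}
\bH(x,y)=\bigoplus_dg_d\,\bH_\la(y_d,y),
\end{equation}
and left multiplication by $g_d$ is injective on $\bH_\la(y_d,y)$.

\begin{Prop}\label{layers}
Let $A=\bH/\bJ_{j-1}$.
\begin{enumerate}
\item We have $1_jA1_j=\cB$, and $1_xA1_j=\bigoplus_dg_d\cB\cong\bigoplus_d1_{y_d}\cB$ as right $\cB$-modules.
\item Multiplication is an isomorphism $A1_j\otimes_\cB1_jA\to\bJ_j/\bJ_{j-1}$.
\end{enumerate}
\end{Prop}
\begin{proof}
(1) Let $e$ be the sum of the idempotents of the near chambers, and let $F=\bH e\otimes_{\bH_\la}\cB$. By \eqref{mackey} we have $1_xF\cong\bigoplus_d1_{y_d}\cB$.

Suppose that $\la(C)=\la_i$ with $i\le j$, and take $x\in C$ close to $\la_i$. Unless $i=j$ and $d=1$, we have $d^{-1}\la_i\neq\la$. Since $|\la_i|\le|\la|$, this gives $(d^{-1}\la_i,\la)<(\la,\la)$, so the chamber of $y_d$ is unstable. Thus $1_jF=\cB$ and $\bJ_{j-1}F=0$. As $F$ is the quotient of $\bH e$ by a submodule of $\bJ_{j-1}e$, we conclude that $F=Ae=A1_j$.

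(2) Only injectivity needs proof. Put $M=1_jA$. Applying $\iota$ to (1), we see that $M$ is a projective left $\cB$-module. Let $m\in1_xA1_j\otimes_\cB M$ lie in the kernel. Multiplication is injective on $1_jA1_j\otimes_\cB M$, so $pm=0$ for all $p\in1_jA1_x$.

We now invert the $W_\la$-norms of all regular binomials. They are central in $\cB$. By (1) and Lemma \ref{shift}, it suffices to show that $m$ vanishes after this localisation.

Let $z_d$ be the product of the $f_\psi$ whose wall separates $y_d$ from $d^{-1}x$. It is a product of regular binomials, and
$$r_d=d\,z_d\in\bH(x,y_d),\qquad p_d=z_d\,d^{-1}\in\bH(y_d,x).$$
Comparing leading coefficients gives $r_d\in g_db_d+\sum_{d'<d}g_{d'}\bH_\la$, where $b_d$ is a unit times a product of regular binomials. After localisation we can therefore write $m=\sum_dr_d\otimes m_d$ with $m_d=1_{y_d}m_d$.

Let $d\neq d'$. Then $p_dr_{d'}\in Sw$ with $w=d^{-1}d'\notin W_\la$; let $b$ be its image in $1_jA1_j=\cB$. Choose a dominant $\chi\in P$ with stabiliser $W_\la$. Then $e^\chi$ is central in $\cB$, while $e^\chi b=b\,e^{w^{-1}\chi}$. Hence $b(1-e^{w^{-1}\chi-\chi})=0$. This binomial is regular because $(w^{-1}\chi,\la)<(\chi,\la)$, so $b=0$.

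It follows that $0=p_dm=z_d^2m_d$ for every $d$, and so $m=0$.
\end{proof}

\begin{Exa}
For $R=C_1$, two walls $\{a_\psi=0\}$ meet the dominant half-line, so there are three chambers. We find $\cB_1=\cN$ and $\cB_2\cong\cB_3\cong k$. The last two layers are the two characters of $\cH_k$ with $T_s\mapsto-v_\al^{-1}$.
\end{Exa}

\section{Tempered modules}\label{sec-temp}

In this section $R$ has type $C_n$, $B_3$, $F_4$ or $G_2$. We determine the algebras $\ov\cB$ by comparing their modules with tempered modules.

\subsection{Generic real parameters}
Let $R'\subset E$ be a root system, not necessarily spanning $E$, whose components have type $A$, $B$, $C$, $F_4$ or $G_2$. Let $W'$ be its Weyl group. Let $\al\mapsto\tau_\al>0$ be a $W'$-invariant function whose two values on any component with two root lengths have irrational ratio. Let $\cH'$ be the complex affine Hecke algebra with root system $R'$ and $c_\al=(1-\exp(-\tau_\al)e^{-\al})/(1-e^{-\al})$. Its lattice is the direct sum of the weight lattice of $R'$ and a lattice spanning $R'^\perp$. Lemma \ref{basis}(2) holds for $\cH'$, with the same proof.

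For $\mu\in E$, let $\exp(-\mu)$ be the character $e^x\mapsto\exp(-(x,\mu))$; such characters are called \emph{real}. We consider only finite-dimensional modules all of whose weights are real. Such a module is \emph{tempered} if $(\xi,\mu)\geq0$ for all its weights $\exp(-\mu)$ and all dominant $\xi\in E$. Equivalently, it extends to the Schwartz algebra \cite{Op}.

Let $I$ be a set of simple roots, and let $\rho$ be a discrete series module, with real weights, of the semisimple algebra of type $I$. Let $\pi(I,\rho)$ be the parabolically induced $\cH'$-module. The group $W_{I,\rho}=\{w\in W'\mid wI=I,\ w\rho\cong\rho\}$ acts faithfully on $I^\perp$. We use the following known results.

\begin{enumerate}
\item[(T1)] (\cite{DO1,DO2} and \cite[Theorem 1]{OS2}.) The category of tempered modules is a direct sum of blocks indexed by the $W'$-classes of pairs $(I,\rho)$. The simple objects of a block are the summands of the semisimple module $\pi(I,\rho)$. We have $W_{I,\rho}=W^\circ\rtimes\mathfrak R$, where $W^\circ$ is generated by the reflections of $I^\perp$ along whose mirror the $c$-function of $(I,\rho)$ has a pole. This condition involves only the roots orthogonal to the mirror. The algebra $\End\pi(I,\rho)$ is a twisted group algebra of $\mathfrak R$. If $\mathfrak R=1$, the block is equivalent to the category of finite-dimensional modules over a ring of formal power series in $n-|I|$ variables.
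\item[(T2)] (\cite{Sol1}, together with the reduction theorems of \cite{Lus}.) The number of simple tempered modules is $|\Irr W'|$.
\item[(T3)] (\cite{OS1}.) For an irreducible system, the number of discrete series modules is $1$ in type $A$, the number of partitions of $m$ in types $B_m$ and $C_m$, $3$ in type $G_2$ and $9$ in type $F_4$. Their central characters are distinct, except for one pair in type $F_4$. If $W'\exp(-\mu)$ is one of these central characters, then $-\mu\in W'\mu$. Moreover the numbers $(\al,\mu)$, for $\al\in R'$, lie in $\sum_\beta\nZ\tau_\beta$ in the classical types, and in $\frac12\sum_\beta\nZ\tau_\beta$ in types $F_4$ and $G_2$.
\end{enumerate}

\begin{Lem}\label{Rgroup}
The group $\mathfrak R$ is trivial for every pair $(I,\rho)$.
\end{Lem}
\begin{proof}
By (T3), the group $W_{I,\rho}$ is the whole stabiliser of $I$, since this stabiliser acts non-trivially only on the components of $I$ of type $A$. Again by (T3), the number of classes of pairs $(I,\rho)$ for an irreducible system is
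\begin{itemize}
\item the number of partitions of $m+1$ in type $A_m$;
\item the number of bipartitions of $m$ in types $B_m$ and $C_m$;
\item $3+3$ in type $G_2$, and $8+2+3+3+9$ in type $F_4$.
\end{itemize}
In type $F_4$ the terms come from the eight classes of subsets $I$ of type $A$, and from $B_2$, $B_3$, $C_3$ and $F_4$. In each case the total is $|\Irr W'|$. By (T2), all the summands of a given $\pi(I,\rho)$ are isomorphic. The same is true for each parabolic subsystem of $R'$.

In the types considered, the stabiliser of $I$ acts on $I^\perp$ as a reflection group \cite{How}. Let $r$ be one of its reflections, and let $R''$ be the set of roots orthogonal to the mirror of $r$ in $I^\perp$. The group $W_{I,\rho}$ computed in $R''$ is $\{1,r\}$. If $r\notin W^\circ$, then the group $\mathfrak R$ computed in $R''$ has order two. Its twisted group algebra is $\nC^2$, which gives two non-isomorphic summands, a contradiction. Hence $W^\circ=W_{I,\rho}$.
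\end{proof}

\subsection{Localisation}
Let $t\in\bT$. For $\al\in R_t$, exactly one $\psi\in\Psi_\al$ satisfies $e^{\beta_\psi}(t)=\zeta_\psi$. We write the equation of its wall as $(\al,x)=\tau_\al$, and note that $\tau_\al\in2\Gamma$. By Lemma \ref{types} and the injectivity of $\tau$, the previous subsection applies to $R'=R_t$. We denote the resulting algebra by $\cH_t$. The next lemma is a variant of the reduction theorems of \cite{Lus}.

\begin{Lem}\label{local}
The finite-dimensional $\ov\cB$-modules with generalised central character $W_\la t$ form a category equivalent to that of the tempered $\cH_t$-modules with generalised central character $W_t\exp(-\la)$.
\end{Lem}
\begin{proof}
Let $G=W_t\cap W_\la$ and $\Sigma=\{\al\in R_t\mid(\al,\la)=\tau_\al\}$. Let $\cO$ be the ring of formal power series on $E\otimes\nC$. If $\xi\in E$ is orthogonal to no element of $\Sigma$, let $\theta_\xi\in\cO$ be the product of the $\al\in\Sigma$ with $(\al,\xi)>0$. Let $\mathcal L$ be the category whose objects are these $\xi$, and whose morphisms $\eta\to\xi$ are the $\cO^G$-linear maps $\theta_\eta^{-1}\cO\to\theta_\xi^{-1}\cO$ that preserve $\cO$. Objects with the same signs on $\Sigma$ are isomorphic. We show that both categories in the statement are equivalent to that of the finite-dimensional $\mathcal L$-modules which vanish on every $\xi$ with $(\xi,\la)<0$.

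The space $\ov\bH_\la(y,y')$ consists of the $\nC[P]^{W_\la}$-linear maps between two fractional ideals that preserve $\nC[P]$. This description commutes with completion at $W_\la t$. The completion of $\nC[P]$ is the product of its completed local rings at the points $ut$, $u\in W_\la$. So the idempotent $1_y$ splits into idempotents indexed by pairs $(y,ut)$.

We transport the pair $(y,ut)$ by $u^{-1}$, and identify the completed local ring at $t$ with $\cO$ by the exponential map. For $\psi\in\Psi_\la\cap\Psi_\al$, the function $\bar f_\psi$ becomes a unit multiple of $\al$ if it vanishes at $t$, and a unit otherwise. The roots occurring in the first case are exactly those of $\Sigma$. Thus $(y,ut)$ becomes the object $u^{-1}(y-\la)$ of $\mathcal L$, and the corners of the completed algebra become the morphism spaces of $\mathcal L$. Every object arises in this way up to isomorphism. The objects coming from unstable chambers are, up to isomorphism, those with $(\xi,\la)<0$. This proves the claim for $\ov\cB$.

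By Lemma \ref{basis}(2), the same computation applies to $\cH_t$. The stabiliser of $\exp(-\la)$ in $W_t$ is $G$. The numerator of $c_\al$ vanishes at this point exactly when $\al\in\Sigma$. The idempotent of the weight $\exp(-w\la)$ becomes the object $w^{-1}\xi$, where $\xi$ is any vector strictly dominant for $R_t$. Again every object arises. A module is tempered if and only if this weight is absent whenever $(w^{-1}\xi,\la)<0$ for some such $\xi$. This proves the claim for $\cH_t$.
\end{proof}

\subsection{The algebras $\cB$}

\begin{Prop}\label{matrix}
Suppose that $\ov\cB\neq0$. Then $(P,\la)\subset\Gamma$, and $\ov\cB$ is a finite product of matrix algebras over rings $\nC[X]$, where each $X$ is an affine space or $\nC^\times$.
\end{Prop}
\begin{proof}
The algebra $\ov\cB$ is finite over $\nC[P]^{W_\la}$. By (T1) and Lemmas \ref{Rgroup} and \ref{local}, each of its completions has the same finite-dimensional modules as a finite product of power series rings. Each completion is therefore Morita equivalent to such a product, that is, it is a product of matrix algebras over power series rings. Hence $\ov\cB$ is an Azumaya algebra over its centre, and the centre is smooth.

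Let $X$ be a connected component of the spectrum of the centre, and let $m=\dim X$. Let $Y$ be an irreducible component of the preimage in $\bT$ of the image of the finite map $X\to\bT/W_\la$. Then $\dim Y=m$. Let $R'$ be the set of roots $\al$ with $e^\al=1$ on $Y$, so that $\rk R'\le n-m$.

For general $t\in Y$ we have $R_t=R'$. The points of $X$ above $t$ correspond to $\cH_t$-modules $\pi(I,\rho)$ with $|I|=n-m$. Therefore $\rk R'=n-m$, and $Y$ is a component of the group
$$\bT'=\{t\in\bT\mid e^\al(t)=1\text{ for all }\al\in R'\}.$$
Moreover $\rho$ is a discrete series module of type $R'$ with central character $\exp(-\la)$. By (T3) there is $w\in W(R')$ with $w\la=-\la$.

\smallskip
\emph{Integrality.} Suppose that the components of $R'$ are classical. Then $(\nZ R',\la)\subset2\Gamma$ by (T3). For $x\in P$ we get $2(x,\la)=(x-w^{-1}x,\la)\in2\Gamma$, because $x-w^{-1}x\in\nZ R'$. Otherwise $R'=R$ has type $F_4$ or $G_2$. Then $P=\nZ R$, and (T3) gives $(P,\la)\subset\Gamma$ directly.

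\smallskip
\emph{The variety $X$.} We may assume $m>0$. Then $R'$ has no component $F_4$, so $\rho$ is unique by (T3), and $X$ is birational onto its image. Let $G$ be the group of automorphisms of $Y$ induced by its stabiliser in $W_\la$. Both $X$ and $Y/G$ are the normalisation of this image, so $X\cong Y/G$. If $m=1$, this is $\nC$ or $\nC^\times$.

Let $m\geq2$. We claim that the torsion subgroup of $P/\nZ R'$ is killed by $2$. If $R=C_n$, this holds because $R'$ is a product of systems of type $C$ and of a parabolic subsystem of type $A$. If $R=F_4$, then $\nZ R'$ has index at most $2$ in the root lattice of a parabolic subsystem of rank at most $2$. In the other cases $\rk R'\le1$, and the claim is clear.

It follows that every component of $\bT'$ is stable under inversion. We have $-1\in W_0$, and $w$ fixes $Y$ pointwise. So the element $-w\in W_\la$ acts on $Y$ by inversion, and inversion belongs to $G$.

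Let $\tilde G$ be the discrete group of isometries obtained by lifting $G$ to the universal cover $\nR^m$ of the compact form of $Y$. Since $Y/G$ is smooth, the stabiliser in $\tilde G$ of any point is generated by reflections (Chevalley--Shephard--Todd). One such stabiliser contains an element with linear part $-1$, so the normals to the mirrors span $\nR^m$. The set of mirrors is stable under a lattice. Hence the reflections generate an affine Weyl group of rank $m$, with bounded alcoves.

An element of $\tilde G$ that preserves an alcove fixes its barycentre. This point lies on no mirror, so the element is trivial. Thus $\tilde G$ equals this affine Weyl group, and $Y/G\cong\nC^m$ by the theorem on exponential invariants \cite[VI, \S3.4]{Bou}.

\smallskip
Finally, the Brauer groups of $\nC^m$ and $\nC^\times$ vanish, and all vector bundles on these varieties are trivial (Quillen--Suslin). So an Azumaya algebra over $X$ is a matrix algebra.
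\end{proof}

By Lemma \ref{shift}, we now have $\cB_j\cong\ov\cB_j\otimes k$ for every $j$, including those with $\ov\cB_j=0$.

\section{On the cellular structure}\label{sec-cell}

\subsection{Affine cell ideals}
We recall \cite[Definition 2.1]{KX}. Let $A$ be an algebra over a noetherian domain $k$, with a $k$-linear anti-involution $i$. An $i$-stable ideal $J$ is an \emph{affine cell ideal} if there exist
\begin{itemize}
\item a finitely generated commutative $k$-algebra $B$ with an involution $\nu$;
\item an $A$-$B$-bimodule $\Delta=V\otimes_kB$, where $V$ is free of finite rank over $k$;
\item an isomorphism of $A$-bimodules $J\cong\Delta\otimes_B\Delta'=V\otimes B\otimes V$, under which $i$ becomes $v\otimes b\otimes v'\mapsto v'\otimes\nu(b)\otimes v$.
\end{itemize}
Here $\Delta'=B\otimes_kV$ is the $B$-$A$-bimodule obtained from $\Delta$ by means of $\nu$ and $i$. The algebra $A$ is \emph{affine cellular} if it has a finite chain of ideals $0=J_0\subset\dots\subset J_l=A$ such that each $J_j/J_{j-1}$ is an affine cell ideal of $A/J_{j-1}$, and each $J_{j-1}$ has an $i$-stable $k$-linear complement in $J_j$.

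\subsection{The involution}
We keep the assumption that $R$ has type $C_n$, $B_3$, $F_4$ or $G_2$.

\begin{Lem}\label{symmetric}
Write $\ov\cB_j=\prod_X\End_{\nC[X]}(\ov U_X)$ with $\ov U_X$ free. Then $\iota$ preserves each factor, and it acts there as the adjoint involution of a perfect symmetric $\nC[X]$-bilinear form on $\ov U_X$.
\end{Lem}
\begin{proof}
Let $\bH^{(1)}$ be the specialisation of $\bH$ at which all the variables equal $1$. Its corner at $1_\infty$ is $\nC[P\rtimes W_0]$. There $\iota$ fixes $P$ and inverts the elements of $W_0$.

To a simple $\bH^{(1)}$-module $M$ we attach the least $j$ with $1_jM\neq0$. By Proposition \ref{layers}(1), the map $M\mapsto1_jM$ is a bijection from the simple $\bH^{(1)}$-modules to the disjoint union over $j$ of the sets of simple $\ov\cB_j$-modules.

Fix $t\in\bT$. The pairs $(j,W_{\la_j}w^{-1}t)$ with $w\in W_0$ correspond injectively to the $W_t$-orbits of the points $w\la_j$. By Lemma \ref{local} and (T2), the algebra $\bH^{(1)}$ therefore has at most $|\Irr W_t|$ simple modules with central character $W_0t$. Its corner $\nC[P\rtimes W_0]$ has exactly that many, namely the modules $\Ind_{P\rtimes W_t}^{P\rtimes W_0}(t\otimes\sigma)$ with $\sigma\in\Irr W_t$. Hence $1_\infty M\neq0$ for every simple $M$.

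Each $\sigma$ has a non-degenerate symmetric invariant form, because $W_t$ is a Weyl group. The orthogonal sum of its translates is a non-degenerate symmetric form on $1_\infty M$ whose adjoint involution is $\iota$. So $M$ and its $\iota$-dual have isomorphic non-zero corners, and they are therefore isomorphic. The resulting form on $M$ is symmetric or alternating, and the subspaces $1_CM$ are mutually orthogonal. It is symmetric on $1_\infty M$, hence on $M$, and hence on $1_jM$.

Thus every simple $\ov\cB_j$-module has a non-degenerate symmetric form whose adjoint involution is $\iota$. In particular $\iota$ fixes every maximal ideal of the centre, so it is trivial on the centre. Since $\operatorname{Pic}X=0$, on each factor it is the adjoint involution of a perfect form that is symmetric or alternating. Evaluation at a point of $X$ shows that the form is symmetric.
\end{proof}

\subsection{Main result}

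\begin{Th}\label{positive}
If $R$ has type $C_n$, $B_3$, $F_4$ or $G_2$, then $\cH_k$ is affine cellular over $k$ with respect to $\flat$. Each ring $B$ is of the form $k[z_1,\dots,z_m]$ or $k[z,z^{-1}]$, and each involution $\nu$ is trivial. The chain remains a cell chain after any change of the base ring $k$.
\end{Th}
\begin{proof}
Put $J_j=1_\infty\bJ_j1_\infty$. Fix $j$, and let $A=\bH/\bJ_{j-1}$. By Lemma \ref{symmetric} we have $\cB=\prod_X\End_{B_X}(U_X)$, where $B_X=\nC[X]\otimes k$ and $U_X=\ov U_X\otimes k$. Put
$$\Delta_X=1_\infty A1_j\otimes_\cB U_X.$$
This is an $\cH_k$-$B_X$-bimodule. By Proposition \ref{layers}(1) it is isomorphic to $\bigoplus_d(1_{y_d}\ov U_X)\otimes k$ over $B_X$. Each $1_{y_d}\ov U_X$ is projective over $\nC[X]$, hence free. So $\Delta_X$ is free of finite rank over $B_X$.

For $u,u'\in U_X$, let $E_{u,u'}=u\langle u',\cdot\rangle\in\cB$. Then $u\otimes u'\mapsto E_{u,u'}$ identifies $U_X\otimes_{B_X}U_X$ with the corresponding factor of $\cB$, and $\iota(E_{u,u'})=E_{u',u}$. Proposition \ref{layers}(2) now gives an isomorphism
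$$\Phi:\bigoplus_X\Delta_X\otimes_{B_X}\Delta_X\longrightarrow J_j/J_{j-1},\qquad(a\otimes u)\otimes(a'\otimes u')\longmapsto a\,E_{u,u'}\,\iota(a').$$
It satisfies $h\,\Phi(x\otimes y)\,h'=\Phi(hx\otimes\iota(h')y)$ and $\iota\Phi(x\otimes y)=\Phi(y\otimes x)$.

It remains to pass from $\iota$ to $\flat$. The longest element of $W_0$ is $w_0=-1$, so $T_{w_0}$ commutes with $T_s$ for every simple $s\in W_0$. For dominant $x\in P$, lengths add on both sides of $w_0p_x=p_{-x}w_0$. Hence $\flat(e^x)=T_{w_0}e^xT_{w_0}^{-1}$, and so $\flat(h)=T_{w_0}\iota(h)T_{w_0}^{-1}$ for all $h\in\cH_k$. Since $\iota(T_{w_0})=T_{w_0}$, the map $x\otimes y\mapsto\Phi(x\otimes y)T_{w_0}^{-1}$ satisfies the same two identities with $\flat$ in place of $\iota$.

Adding the summands indexed by $X$ one at a time refines $(J_j)$ to a chain whose subquotients are affine cell ideals. These subquotients are free over $k$, and $2$ is invertible, so $\flat$-stable complements exist. Freeness also gives the last assertion.
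\end{proof}

\begin{Rem}
The first ideal is the one studied in \cite{G}. Indeed, with $\Theta$ as in the proof of Lemma \ref{basis},
$$J_1=\cN\Theta=S\Big(\sum_{w\in W_0}w\Big)\Big(\prod_{\al>0}c_\al\Big)S.$$
By Macdonald's identity, the product of the two middle factors is a unit multiple of the Kazhdan--Lusztig element $C_{w_0}$. This element generates $\mathcal M_0$ by \cite[\S4.3]{G}. We do not assert that the later ideals are spanned by Kazhdan--Lusztig basis elements.
\end{Rem}

\section{Centralisers of type $D_4$}\label{sec-D4}

In this section we prove the negative part of Theorem \ref{main}. Neither the involution nor the complements are needed. A \emph{layered chain} in an algebra $A$ is a finite chain of ideals from $0$ to $A$ whose subquotients are isomorphic, as bimodules, to $\Delta\otimes_B\Delta'$. Here $B$ is commutative, and $\Delta$ and $\Delta'$ are an $A$-$B$-bimodule and a $B$-$A$-bimodule, both free of finite rank over $B$.

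\subsection{Two lemmas}

\begin{Lem}\label{last}
Let $A$ be an algebra with a layered chain, finite over a noetherian central subring $Z$. Let $\mathfrak p$ be a prime of $Z$, with residue field $F$. Then there is a layer $\Delta\otimes_B\Delta'\neq0$ such that $Z$ acts on $\Delta$ through a finite homomorphism $Z\to B$, and a prime of $B$ above $\mathfrak p$, with residue field $\kappa$, such that $A\otimes_ZF\to\End_\kappa(\Delta\otimes_B\kappa)$ is surjective.
\end{Lem}
\begin{proof}
An element $z\in Z$ acts in the same way on both sides of a non-zero layer $\Delta\otimes_B\Delta'$. Comparing matrices shows that $z$ acts on $\Delta$ and $\Delta'$ by the same scalar in $B$. The layer is finite over $Z$, and hence so is $B$.

Similarly, compute the product of two elements of the layer in two ways, using the left action and the right action. This shows that $x\otimes y$ acts on $\Delta$ by $x'\mapsto x\,\varphi(y,x')$ for some $B$-bilinear form $\varphi$.

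Take the last layer whose localisation at $\mathfrak p$ is non-zero, and any maximal ideal of $B_{\mathfrak p}$. The localised layer is a unital quotient ring of $A_{\mathfrak p}$. Its image in $\End_\kappa(\Delta\otimes\kappa)$ is the $\kappa$-span of the operators $x\,\varphi(y,\cdot)$, and it contains the identity. So the forms $\varphi(y,\cdot)$ span the dual of $\Delta\otimes\kappa$, and the image is everything.
\end{proof}

Let $\cO=\nC[[z_1,z_2]]$, and let $\gamma$ be the automorphism $z_i\mapsto-z_i$.

\begin{Lem}\label{parity}
Let $D$ be a finite commutative $\cO$-algebra with a compatible involution $\gamma$, such that every $\gamma$-stable prime of $D$ is maximal. Let $M$ be a finitely generated $\gamma$-equivariant $D$-module which has an $\cO$-basis fixed by $\gamma$. Then $\rk_\cO M$ is divisible by $4$.
\end{Lem}
\begin{proof}
For any finitely generated equivariant $D$-module $M$, let $\phi(M)\in\nZ/2$ be the dimension of the $(-1)$-eigenspace of $\gamma$ on $\bigoplus_i\Tor_i^\cO(M,\nC)$. This is additive in exact sequences, and it vanishes if $M$ has a fixed basis. It is therefore enough to prove that $\rk M$ is always even and that $\phi(M)\equiv\frac12\rk M$. By noetherian induction, it suffices to find in each $M\ne0$ a non-zero equivariant submodule with these two properties.

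Let $\mathfrak P$ be an associated prime of $M$. If $\mathfrak P$ is maximal, we take the largest submodule of finite length. As an equivariant $\cO$-module it is filtered by one-dimensional modules. For these, the Koszul complex gives an eigenspace of dimension $2$, so $\phi=0$.

Otherwise, choose a submodule $M'\cong D/\mathfrak P$. Since $\gamma\mathfrak P\neq\mathfrak P$, the sum $M'+\gamma M'$ is direct. Its rank is $2\rk M'$, and
$$\phi(M'\oplus\gamma M')\equiv\sum_i\dim\Tor_i^\cO(M',\nC)\equiv\rk M'\pmod 2.\qedhere$$
\end{proof}

\subsection{The obstruction}

\begin{Th}\label{negative}
If $R_t$ has type $D_4$ for some $t\in\bT$, then $\cH$ has no layered chain.
\end{Th}
\begin{proof}
Suppose that it has one. Let $W'\subset W_t$ be a parabolic subgroup of type $A_2$, and let $g\in W'$ have order $3$. Let $w_t\in W_t$ be the element acting as $-1$ on the span of $R_t$. In this span, let $E'$ be the plane fixed by $W'$, and put $Y=t\exp(E'\otimes\nC)$. This is a coset of a two-dimensional subtorus, and its pointwise stabiliser in $W_0$ is $W'$. The element $w_t$ preserves $Y$. We identify the completed local ring of $Y$ at $t$ with $\cO$, in such a way that $w_t$ acts as $\gamma$.

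Let $\eta:\nC[P]\to\nC[Y]\subset\cO$ be the restriction map. We apply Lemma \ref{last} to $Z=\cA[P]^{W_0}$ and to the kernel $\mathfrak p$ of the map $Z\to\nC[Y]$ given by $\eta$ and $q\mapsto1$. Note that $F\subset\nC(Y)^{w_t}$ and that $\cH/(q-1)=\nC[P\rtimes W_0]$.

\smallskip
\emph{Step 1: $\kappa=F$.} Let $\Omega$ be an algebraically closed field containing $\cO$. The simple modules of $\cH\otimes_Z\Omega$ are
$$\Ind_{P\rtimes W'}^{P\rtimes W_0}(\eta\otimes\sigma),\qquad\sigma\in\Irr W'.$$
Their three restrictions to $W_0$ are distinct, as one sees from the multiplicities of the trivial and sign characters. By Lemma \ref{last}, each $F$-embedding $\kappa\to\Omega$ makes $\Delta\otimes_B\Omega$ into a simple module, and distinct embeddings give distinct traces. But the restriction to $W_0$ does not depend on the embedding. So there is only one embedding, and $\kappa=F$.

The image of $B$ in $F$ is integral over $Z$, so it lies in $\nC[Y]^{w_t}\subset\cO^\gamma$. Let $\sigma$ be the character corresponding to $\Delta\otimes_B\Omega$.

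\smallskip
\emph{Step 2: a free module of rank $10$ or $22$.} The ring $\cO^\gamma$ is complete and local. So the free module $\Delta\otimes_B\cO^\gamma$ is a direct sum of free modules, according to the generalised weights of $\nC[P]$ modulo the maximal ideal. Let $M_0$ be the summand of weight $t$; it is stable under $W_t$. Put $M=M_0\otimes_{\cO^\gamma}\cO$, and let $\gamma$ act on the second factor.

The space $M\otimes\Omega$ is the sum of the weight spaces of $\Delta\otimes_B\Omega$ for the weights $w\eta$ with $w\in W_t$. As a $W_t$-module it is therefore $\Ind_{W'}^{W_t}\sigma$. The index of $W'$ in $W_t$ is $32$, and the normaliser of $\langle g\rangle$ in $W_t$ is $W'\times\langle w_t\rangle$. So this module has dimension $32\sigma(1)$, and $g$ has trace $2\sigma(g)$ on it.

Let $M^\omega$ be the eigenspace of $g$ for a primitive cube root of unity $\omega$. It has an $\cO$-basis fixed by $\gamma$, because the corresponding eigenspace of $M_0$ is free. Its rank is
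$$\rk M^\omega=\tfrac13\big(32\sigma(1)-2\sigma(g)\big)=\begin{cases}10&\text{if }\sigma(1)=1,\\22&\text{if }\sigma(1)=2.\end{cases}$$

\smallskip
\emph{Step 3: the contradiction.} Let $\tilde D$ be the image of $\cO\otimes\nC[P]$ in $\End_\cO(M)$. The commuting elements $\gamma$ and $g$ act on $\tilde D$ by conjugation, and the ring of invariants $D=\tilde D^g$ acts on $M^\omega$. Let $\mathfrak P$ be a $\gamma$-stable prime of $D$. The primes of $\tilde D$ above it form one $\langle g\rangle$-orbit, of odd size. So one of them, say $\tilde{\mathfrak P}$, is $\gamma$-stable.

There are two homomorphisms from $\nC[P]$ to the domain $\tilde D/\tilde{\mathfrak P}$: the natural one, and the one induced by $\eta$. They agree on $\nC[P]^{W_0}$, so they differ by an element of $W_0$, and in particular they have the same image. It follows that $\tilde D/\tilde{\mathfrak P}$ is a quotient of $\cO$ in which the image of the natural map is dense. This image is fixed pointwise by $\gamma$, so $\gamma$ acts trivially on $\tilde D/\tilde{\mathfrak P}$. Hence $z_1,z_2\in\tilde{\mathfrak P}$, and $\mathfrak P$ is maximal.

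Lemma \ref{parity} now shows that $4$ divides $\rk M^\omega$, which contradicts Step 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The negative cases are those in which $R$ has type $B_n$ or $D_n$ with $n\geq4$, or type $E_n$. They follow from Lemma \ref{types} and Theorem \ref{negative}, because a cell chain is a layered chain. If $R$ has type $C_n$, $B_3$, $F_4$ or $G_2$, we specialise Theorem \ref{positive}.

In type $A_n$, Koenig and Xi \cite[\S5]{KX} prove affine cellularity for the Hecke algebra of $\nZ^{n+1}\rtimes\mathfrak S_{n+1}$, with layers spanned by Kazhdan--Lusztig basis elements. The algebra $\cH$ is its quotient by $z-1$, where $z$ is the central translation by $(1,\dots,1)$. Since $z$ permutes this basis freely, the chain remains exact in the quotient. As in Lemma \ref{last}, $z$ acts on each layer through $B$, and it is inverted by the involution. So it suffices to replace each $B$ by $B/(z-1)$.
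\end{proof}

\end{document}
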